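\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Sym}{Sym}
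\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cosets of free field algebras without standard monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linshaw and Song found strong generators for the cosets of affine $\fsl_n$, $\fgl_n$ and $\fsp_{2n}$ in tensor products of $\beta\gamma$- and $bc$-systems, and showed that $L_k(\fsp_{2n})$ is classically free. Their proof rests on standard monomial bases for arc spaces, which are constructed in separate papers. We give a short self-contained proof of these results. Standard monomial theory is replaced by a leading term argument, which uses the Pieri rule, one identity of $2\times 2$ matrices, and the Nullstellensatz. It treats types $A$ and $C$, and bosons and fermions, at the same time. For $\fgl_n$ we also remove the long computations of normally ordered relations, and in one range we obtain a smaller generating set.
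\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant theory of arc spaces}
We work over $\C$. Let $\fg$ be $\fsl_n$ with $n\geq 2$ (type $A$) or $\fsp_{2n}$ with $n\geq 1$ (type $C$), and let $W$ be its standard module. Let $U$ be a finite direct sum of copies of $W$ and $W^*$, each of which is either even or odd. Put
$$U_\infty=\bigoplus_{k\geq 0}\{x^{(k)}\mid x\in U\},\qquad P=\Sym(U_\infty),\qquad P_0=\Sym(U)\subseteq P,$$
where $x^{(0)}=x$ and symmetric algebras are taken in the super sense. The operator $\partial$ and the Lie algebra $\fg[t]$ act on $P$ by the derivations
\begin{equation}\label{eq:action}
\partial x^{(k)}=(k+1)x^{(k+1)},\qquad \xi t^s\cdot x^{(k)}=(\xi x)^{(k-s)},
\end{equation}
with $x^{(k)}=0$ for $k<0$. When $U$ is even, $P$ is the ring of functions on the arc space of $U^*$. For a supercommutative algebra $A$, write $A_\infty$ for the differential algebra freely generated by $A$.

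\begin{thm}\label{thm:arc}
The natural map $(P_0^{\fg})_\infty\to P^{\fg[t]}$ is
\begin{enumerate}
\item surjective in types $A$ and $C$;
\item an isomorphism in type $C$.
\end{enumerate}
\end{thm}

This theorem is due to Linshaw and Song. For even $U$ it comes from the series \cite{LS1,LS2,LS3}, which develops standard monomial theory for arc spaces. A further argument \cite[Theorem 3.1]{LS} extends it to odd variables. Our proof constructs no basis. We show instead that a tensor-valued polynomial vanishes in the $\fg[t]$-coinvariants as soon as certain classical invariants kill its restrictions to the diagonals (Proposition \ref{prop:main}). Part (1) is the dual of this statement, and part (2) is a relative version of it. Since the argument takes place in tensor powers, parity plays no role.

\subsection{Vertex algebra coset problem}
Let $\cS(k)$ and $\cE(k)$ denote the $\beta\gamma$-system and the $bc$-system of rank $k$. Fix $m,r\geq 0$, not both zero. We consider a free field algebra $\cF$ whose generators span a module $U$ as above:
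\begin{align*}
&\text{type $A$:}&& \cF=\cS(nm)\otimes\cE(nr), && U=(W\otimes \C^{m|r})\oplus (W\otimes \C^{m|r})^*,\\
&\text{type $C$:}&& \cF=\cS(nm)\otimes\cE(2nr), && U=W\otimes \C^{m|2r}.
\end{align*}
The action of $\fg$ on $U$ comes from quadratic currents $J^\xi\in\cF$, whose commutant is the coset $\cF^{\fg[t]}$. The $\fg$-invariant quadratic fields of weight one generate a quotient $\tilde V^n(\fgl_{r|m})$, respectively $\tilde V^n(\fosp_{m|2r})$, of a universal affine vertex superalgebra. For $r=0$ these are $\tilde V^{-n}(\fgl_m)$ and $\tilde V^{-2n}(\mathfrak{so}_m)$.

In type $A$, write the generators of $\cF$ as $\phi^{ia},\bar\phi^{ia}$, with $1\leq i\leq n$ and $1\leq a\leq m+r$. They form a $\beta\gamma$ pair if $a\leq m$, and a $bc$ pair if $a>m$. Put
\begin{equation}\label{eq:gens}
X^{ab}=\sum_{i=1}^n\no{\phi^{ia}\bar\phi^{ib}},\qquad
D_{a_1,\dots,a_n}=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,\no{\phi^{\sigma(1)a_1}\cdots\phi^{\sigma(n)a_n}},
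\end{equation}
where $a_1\leq\dots\leq a_n$ and only indices greater than $m$ may repeat. Define $D'_{a_1,\dots,a_n}$ in the same way from $\bar\phi$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item In type $A$, the fields $X^{ab}$, $D_{a_1,\dots,a_n}$, $D'_{a_1,\dots,a_n}$ form a minimal strong generating set for $\cF^{\fsl_n[t]}$.
\item In type $A$, the coset $\cF^{\fgl_n[t]}$ is as follows.
\begin{itemize}
\item[(i)] If $r\geq 1$, or $m<n$, or $m\geq 2n+1$, it equals $\tilde V^n(\fsl_{r|m})$.
\item[(ii)] If $r=0$ and $n<m\leq 2n$, a minimal strong generating set consists of the currents of $\fsl_m$ and $\binom mn^2-\binom m{n+1}^2$ fields of weight $n+1$.
\item[(iii)] If $r=0$ and $m=n$, a minimal strong generating set consists of the currents of $\fsl_m$ and one field in each weight $n+1,\dots,2n+1$.
\end{itemize}
\item In type $C$, we have $\cF^{\fsp_{2n}[t]}=\tilde V^n(\fosp_{m|2r})$.
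\end{enumerate}
\end{thm}

This is the main result of \cite{LS}, where it is proved case by case in Sections 4--6. Several cases with small $m$ go back to Linshaw, Schwarz and Song \cite{LSS}. The extra fields in (ii) and (iii) are described in Section \ref{sec:gl}. Our statement differs from \cite{LS} in one respect. In case (ii), \cite[Corollary 5.1]{LS} gives $\binom mn^2$ fields of weight $n+1$ and states that the resulting set is minimal. Those fields do generate, but $\binom m{n+1}^2$ of them are redundant.

As in \cite{LS}, part (2) is deduced from part (1). The inductions on normally ordered relations used there are replaced by a cyclic vector argument when $r\geq1$, and by a Casimir eigenvalue when $r=0$ and $m>n$. When $m=n$, one application of Wick's theorem replaces the computation in the appendix of \cite{LS}.

\subsection{Singular support and associated scheme}
Let $\gr^F\cV$ be the associated graded algebra of a vertex algebra $\cV$ for Li's filtration, and let $R_\cV=F^0\cV/F^1\cV$. One calls $\cV$ \emph{classically free} if the surjection $(R_\cV)_\infty\to\gr^F\cV$ is injective, so that the singular support is the whole arc space of the associated scheme.

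\begin{thm}\label{thm:free}
For $\cC=\cF^{\fg[t]}$ we have $\gr^F\cC\cong P^{\fg[t]}$ and $R_\cC\cong P_0^{\fg}$. In type $C$, the coset $\cC$ is classically free. In particular, $L_n(\fsp_{2r})$ is classically free for all $n,r\geq 1$.
\end{thm}

This too is due to Linshaw and Song; see \cite{LS}, and \cite{CLS} for the orthosymplectic case. For $L_k(\fsl_2)$ and $L_1(\fsp_{2r})$ there are also proofs by partition identities. Kanade \cite{Ka} surveys them, and suggests that a similar route should exist at higher levels.

\subsection{Earlier work and scope}
The passage from arc space invariants to cosets (Lemma \ref{lem:lift}) is the method of \cite{LSS}. Describing such algebras dually by polynomials in several variables goes back to Feigin and Stoyanovsky \cite{FS}. The closest precedent for Section \ref{sec:arc} is the work of Feigin, Khoroshkin and Makedonskyi \cite{FKM}, who filter $W[t]^{\otimes d}$ by global Weyl modules in type $A$. From the theory of Weyl modules we need only the polynomiality of Drinfeld polynomials \cite{CP}, which is reproved in Lemma \ref{lem:drinfeld}. The indexing of invariant tensors by paths in the dominant chamber is classical. A different approach to finite jets of determinantal varieties, through nilpotent orbit closures, appears in \cite{XZ}.

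In Section \ref{sec:gl}, comparing Casimir eigenvalues with conformal weights is a familiar device in the theory of conformal embeddings \cite{AKMPP}. The auxiliary fermions used for $m=n$ are a form of the Kazama--Suzuki construction, whose critical level version is due to Creutzig, Dai and Song \cite{CDS}. Orbifolds of generalized free fields, one of which occurs there, are studied in \cite{CL}. We prove what we need from these sources.

We do not treat positive characteristic, the relations among the arc space invariants in type $A$, or the applications in \cite{LS} to $\cW$-algebras and level-rank duality.

\section{Vertex algebras}

All vertex algebras below may be super. They are graded by weight, $\cA=\bigoplus_{\Delta\in\frac12\mathbb Z_{\geq0}}\cA[\Delta]$, with $\cA[0]=\C$. We use Wick's theorem and the boson--fermion correspondence as in \cite{K}. The free fields have weight $\frac12$, and $\phi^{ia}(z)\bar\phi^{jb}(w)\sim\delta_{ij}\delta_{ab}(z-w)^{-1}$.

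\subsection{Strong generators}
The space $F^p\cA$ is spanned by the products $\no{\partial^{k_1}a_1\cdots\partial^{k_l}a_l}$ with $k_1+\dots+k_l\geq p$. Let $C_1(\cA)$ be the span of all $\partial a$ and $\no{ab}$ with $a,b$ of positive weight, and put
$$Q(\cA)=\Big(\bigoplus_{\Delta>0}\cA[\Delta]\Big)\Big/C_1(\cA).$$
This is the space of indecomposables of $R_\cA$, and $R_\cA$ generates $\gr^F\cA$ as a differential algebra \cite{Li}. Hence homogeneous fields of positive weight strongly generate $\cA$ if and only if they span $Q(\cA)$. They do so minimally if and only if they form a basis of it. Note that $Q(\cA\otimes\cB)=Q(\cA)\oplus Q(\cB)$.

\subsection{Symbols}
Normal ordering identifies $P$ with $\cF$ as a vector space, with $x^{(k)}$ corresponding to $\partial^kx/k!$. The \emph{degree} of $a\in\cF$ is its degree as a polynomial in $P$, and its \emph{symbol} is its component of top degree. Wick's theorem gives three facts.
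\begin{itemize}
\item The product $\no{ab}$ is the product in $P$, up to terms of degree less than $\deg a+\deg b$.
\item $F^p\cF[\Delta]$ consists of the elements of weight $\Delta$ and degree at most $2(\Delta-p)$. Thus $\gr^F\cF=P$.
\item For $s\geq0$, the mode $J^\xi_{(s)}$ is the derivation $\xi t^s$ of \eqref{eq:action} plus a double contraction term, which lowers the degree by two.
\end{itemize}
In particular, symbols of elements of $\cF^{\fg[t]}$ lie in $P^{\fg[t]}$.

\begin{lemma}\label{lem:lift}
Let $\cA\subseteq\cF$ be a graded vertex subalgebra, and let $\alpha_j\in\cA$ be homogeneous in weight. Suppose that the symbol of every element of $\cA$ lies in the differential algebra $A$ generated by the symbols of the $\alpha_j$. Then the $\alpha_j$ strongly generate $\cA$. If their symbols lie in $P_0$, then $\gr^F\cA=A$.
\end{lemma}

\begin{proof}
Given $a\in\cA[\Delta]$, write its symbol as a differential polynomial in the symbols of the $\alpha_j$, homogeneous in weight and degree. Subtracting the corresponding normally ordered polynomial lowers the degree of $a$. By induction, $a$ is a combination of monomials $\no{\partial^{k_1}\alpha_{j_1}\cdots\partial^{k_l}\alpha_{j_l}}$ of weight $\Delta$ with $\sum_i\deg\alpha_{j_i}\leq\deg a$.

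If the symbols lie in $P_0$, then $\alpha_j$ has weight $\frac12\deg\alpha_j$. For $a\in F^p\cF$, each of these monomials then has $\sum_i k_i\geq p$. Hence $F^p\cA=\cA\cap F^p\cF$, which gives the last claim.
\end{proof}

\section{The method of arc spaces}\label{sec:arc}

\subsection{Words and contractions}
Fix Chevalley generators $e_i,f_i,h_i$ of $\fg$, and write $L(\lambda)$ for the irreducible module of highest weight $\lambda$. The weights of $W$ are $\epsilon_1>\dots>\epsilon_n$ in type $A$, and $\epsilon_1>\dots>\epsilon_n>-\epsilon_n>\dots>-\epsilon_1$ in type $C$. We use the following properties of $V=W$ and $V=W^*$.
\begin{itemize}
\item[(a)] The weights of $V$ are nonzero, have multiplicity one, and are totally ordered by dominance.
\item[(b)] For each weight $\epsilon$, the numbers $\epsilon(h_i)$ lie in $\{0,1,-1\}$, and each of $1$ and $-1$ occurs for at most one $i$.
\item[(c)] (Pieri rule.) If $\epsilon$ is a weight of $V$, and $\lambda$ and $\lambda+\epsilon$ are dominant integral, then $L(\lambda+\epsilon)$ is a summand of $L(\lambda)\otimes V$.
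\end{itemize}

Let each of $V_1,\dots,V_d$ be $W$ or $W^*$. Put
$$T=V_1\otimes\dots\otimes V_d,\qquad R=\C[z_1,\dots,z_d],\qquad M=V_1[t]\otimes\dots\otimes V_d[t]=R\otimes T.$$
The element $\xi t^s$ acts on $M$ by the $R$-linear operator $\sum_jz_j^s\xi^{[j]}$, where $\xi^{[j]}$ is $\xi$ acting on $V_j$.

Let $\pi$ be a partition of $\{1,\dots,d\}$, and let $\Delta_\pi\subseteq\C^d$ be the subspace on which the coordinates in each block $B$ take a common value $z_B$. Choose a $\fg$-invariant linear form $\theta_B$ on $\bigotimes_{j\in B}V_j$ for each block. We call the map
\begin{equation}\label{eq:contraction}
M\to\C[\Delta_\pi],\qquad g\otimes v\mapsto\Big(\bigotimes_B\theta_B\Big)(v)\;g|_{\Delta_\pi}
\end{equation}
a \emph{contraction}. On $\Delta_\pi$ the operator $\xi t^s$ becomes $\sum_Bz_B^s\sum_{j\in B}\xi^{[j]}$, so every contraction kills $\fg[t]M$.

\begin{prop}\label{prop:main}
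The common kernel of all contractions is $\fg[t]M$.
\end{prop}

A \emph{word} is a sequence $w=(w_1,\dots,w_d)$ in which $w_j$ is a weight of $V_j$. Tensor products of weight vectors give a basis $\{v_w\}$ of $T$. Order the words lexicographically, and put $M_{>w}=\sum_{x>w}Rv_x$. For a fixed word $w$, consider the series
$$p_{i,k}(u)=\prod_{j\leq k}(u-z_j)^{w_j(h_i)}\in R((u^{-1})),\qquad 0\leq k\leq d.$$
Let $I_w\subseteq R$ be the ideal generated by the coefficients of the negative powers of $u$ in all the $p_{i,k}$.

For $a\in\C^d$, let $\pi(a)$ be the partition of $\{1,\dots,d\}$ according to the value of $a_j$. The ideal $I_w$ vanishes at $a$ exactly when every $p_{i,k}$ specializes to a polynomial. Reading off the exponent of each linear factor, we find that
\begin{equation}\label{eq:zeros}
I_w\text{ vanishes at }a\iff\text{all partial sums of $w|_B$ are dominant, for all }B\in\pi(a).
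\end{equation}

\subsection{Three lemmas}

\begin{lemma}\label{lem:drinfeld}
For every word $w$ we have $I_wv_w\subseteq\fg[t]M+M_{>w}$.
\end{lemma}

\begin{proof}
Fix $i$ and $k$, and write $e,f,h$ for $e_i,f_i,h_i$. Write $M=M'\otimes_RM''$, where $M'=R\otimes V_1\otimes\dots\otimes V_k$ and $M''=R\otimes V_{k+1}\otimes\dots\otimes V_d$. Accordingly, $v_w=v'\otimes v''$. Let $N\subseteq M'$ be the submodule generated over $R$ and $\fg[t]$ by the $v_x$ with $x>(w_1,\dots,w_k)$. Raising a letter increases a word, so $et^s\cdot v'\in N$ for all $s\geq0$.

The operators
$$\mathsf E=\sum_{j\leq k}\frac{e^{[j]}}{u-z_j}=\sum_{s\geq0}u^{-s-1}\,et^s,\qquad
\mathsf F=\sum_{j\leq k}(u-z_j)f^{[j]}=uf-ft$$
on $M'((u^{-1}))$ are nilpotent and preserve $N((u^{-1}))$. In the $j$th tensor factor, apply the identity
$$\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1&-y^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}1&y^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}$$
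with $y=u-z_j$. Writing $\mathsf s=\exp(-e)\exp(f)\exp(-e)$, we obtain
$$\exp(\mathsf F)\exp(-\mathsf E)\,v'=p_{i,k}(u)\exp(\mathsf E)\,\mathsf sv'.$$
Modulo $N((u^{-1}))$, the left side is $\exp(\mathsf F)v'$, which is a polynomial in $u$. The submodule $N$ is graded by the eigenvalues of $h$, and $\mathsf E$ raises these eigenvalues. Taking the component with the eigenvalue of $\mathsf sv'$, we see that $p_{i,k}(u)\,\mathsf sv'$ is a polynomial modulo $N((u^{-1}))$. So if $c$ is the coefficient of a negative power of $u$ in $p_{i,k}$, then $c\,\mathsf sv'\in N$. Since $\mathsf s^{-1}$ preserves $N$, we get $cv'\in N$.

Finally, $\eta a\otimes b\equiv-a\otimes\eta b$ modulo $\fg[t]M$ for $\eta\in\fg[t]$. Moving all operators to the second factor gives $N\otimes_RM''\subseteq\fg[t]M+M_{>w}$. This applies to $cv_w=cv'\otimes v''$.
\end{proof}

\begin{lemma}\label{lem:radical}
The ideal $I_w$ is radical.
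\end{lemma}

\begin{proof}
Let $A_k$ be the quotient of $\C[z_1,\dots,z_k]$ by the coefficients of the negative powers of $u$ in the $p_{i,l}$ with $l\leq k$. Then $A_d=R/I_w$, and each $p_{i,k}$ becomes a monic polynomial over $A_k$. We show by induction that $A_k$ embeds in a finite, possibly empty, product of fields, over each of which $\Pi_k=\prod_ip_{i,k}$ splits into distinct linear factors. This is clear for $A_0=\C$. By (a) and (b), the inductive step has two cases.

Suppose that no $w_k(h_i)$ equals $-1$. Then $A_k=A_{k-1}[z_k]$ and $\Pi_k=(u-z_k)\Pi_{k-1}$. We replace each field $K$ by $K(z_k)$.

Suppose that $w_k(h_i)=-1$ for exactly one $i$. Over $A_{k-1}[z_k]$, the series $p_{i,k}$ is a polynomial plus $p_{i,k-1}(z_k)/(u-z_k)$, and the other $p_{i',k}$ are polynomials. Hence
$$A_k=A_{k-1}[z_k]/(p_{i,k-1}(z_k)).$$
This ring is free over $A_{k-1}$, so it embeds in the product of the rings $K[z_k]/(p_{i,k-1}(z_k))$. Each of these is a product of copies of $K$, because $p_{i,k-1}$ splits with distinct roots. Over each copy, $\Pi_k$ is $\Pi_{k-1}$ or $\Pi_{k-1}/(u-z_k)$, so its roots remain distinct.
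\end{proof}

Call a word \emph{admissible} if its partial sums are dominant and its total sum is zero. The \emph{leading word} of a nonzero linear form $\theta$ on $T$ is the largest $w$ with $\theta(v_w)\neq0$.

\begin{lemma}\label{lem:pieri}
The leading words of the nonzero $\fg$-invariant forms on $T$ are exactly the admissible words.
\end{lemma}

\begin{proof}
Let $w$ be admissible, with partial sums $\lambda_0=0,\lambda_1,\dots,\lambda_d=0$. Let $l_k$ be a highest weight vector of $L(\lambda_k)$. By (c) there is a surjective homomorphism
$$\varphi_k:L(\lambda_{k-1})\otimes V_k\to L(\lambda_k).$$
Its source is spanned by $l_{k-1}\otimes V_k$ and the images of the $f_i$. Hence $\varphi_k(l_{k-1}\otimes v_{w_k})$ is a nonzero multiple of $l_k$. For $\epsilon>w_k$ we have $\varphi_k(l_{k-1}\otimes v_\epsilon)=0$, since its weight exceeds $\lambda_k$. The composite of $\varphi_1,\dots,\varphi_d$ is therefore an invariant form with leading word $w$.

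Conversely, let $\theta$ be invariant with leading word $w$. The sum of $w$ is zero. The map $g\otimes v\mapsto g(0)\theta(v)$ kills $\fg[t]M+M_{>w}$, so $I_w$ vanishes at $0$ by Lemma \ref{lem:drinfeld}. By \eqref{eq:zeros}, $w$ is admissible.
\end{proof}

\subsection{The first fundamental theorem}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\Phi\neq0$ be killed by all contractions. Let $w$ be the smallest word occurring in it, so that $\Phi\in gv_w+M_{>w}$ with $g\in R$. There are finitely many words, so by descending induction on $w$ it suffices to prove that $gv_w\in\fg[t]M+M_{>w}$. If the sum of $w$ is nonzero, then $gv_w\in h_iM$ for some $i$. We may thus assume that the sum is zero.

Let $a$ be a zero of $I_w$. By \eqref{eq:zeros}, the subwords $w|_B$ for $B\in\pi(a)$ have dominant partial sums. Their total sums are dominant and add up to zero, so each is zero. Lemma \ref{lem:pieri} now gives an invariant form $\theta_B$ with leading word $w|_B$.

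The form $\theta=\bigotimes_B\theta_B$ has leading word $w$. Indeed, if $x>w$ and $B$ contains the first position where $x$ and $w$ differ, then $x|_B>w|_B$. Evaluating the corresponding contraction of $\Phi$ at $a$ gives $g(a)\theta(v_w)=0$.

Thus $g$ vanishes at every zero of $I_w$. By Lemma \ref{lem:radical} and the Nullstellensatz, $g\in I_w$. Lemma \ref{lem:drinfeld} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc} (1)]
Symmetrization lifts an invariant of degree $d$ in $P$ to an invariant in $U_\infty^{\otimes d}$. As a $\fg[t]$-module, $U_\infty^{\otimes d}$ is a direct sum of modules $(V_1^*)_\infty\otimes\dots\otimes(V_d^*)_\infty$. Such a module is the graded dual of $M$ under the pairing $\langle x^{(k)},vt^l\rangle=\delta_{kl}\,x(v)$. Its invariants form the annihilator of $\fg[t]M$.

The graded pieces of $M$ are finite-dimensional, and contractions preserve the grading. By Proposition \ref{prop:main}, the annihilator is therefore spanned by the coefficients of contractions. The coefficient of $\prod_Bz_B^{k_B}$ in \eqref{eq:contraction} is the tensor
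\begin{equation}\label{eq:coeff}
\bigotimes_B\frac{\partial^{k_B}\theta_B}{k_B!}.
\end{equation}
Its image in $P$ is a product of derivatives of elements of $P_0^\fg$.
\end{proof}

\subsection{Passage to cosets}
Weyl's first fundamental theorem \cite{W} says that the invariants in a tensor product of copies of $W$ and $W^*$ are spanned by products of pairings and, in type $A$, determinants. Applying it to $U^{\otimes d}$ shows that $P_0^\fg$ is generated by the quadratic invariants and, in type $A$, the symbols of the $D_{a_1,\dots,a_n}$ and $D'_{a_1,\dots,a_n}$.

\begin{prop}\label{prop:coset}
The fields corresponding to these generators lie in $\cC=\cF^{\fg[t]}$ and strongly generate it. Moreover, $\gr^F\cC=P^{\fg[t]}$ and $R_\cC=P_0^\fg$.
\end{prop}

\begin{proof}
To see that the fields lie in $\cC$, we check that their double contractions with $J^\xi$ vanish. For a quadratic invariant, the double contraction is a scalar which depends linearly and invariantly on $\xi$. It is zero because $\fg$ is simple. A determinant involves only $\phi$ or only $\bar\phi$, whereas each term of $J^\xi$ contains one of each, so no double contraction occurs. Now apply Theorem \ref{thm:arc} (1) and Lemma \ref{lem:lift}.
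\end{proof}

\section{The case $\fsl_n$}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
By Proposition \ref{prop:coset}, only minimality remains. Give $\phi^{ia}$ charge $-1$ and $\bar\phi^{ia}$ charge $1$. All charges in $\cC$ are multiples of $n$, so an element of nonzero charge has weight at least $\frac n2$. An element of $C_1(\cC)$ of nonzero charge therefore has weight greater than $\frac n2$. Also $\cC[\frac12]=0$, so $C_1(\cC)$ is zero in weight one. The listed fields are linearly independent, and it follows that they remain so in $Q(\cC)$.
\end{proof}

\section{The case $\fgl_n$}\label{sec:gl}

The center of $\fgl_n$ gives the current $J=\sum_{a\leq m}X^{aa}-\sum_{a>m}X^{aa}$, whose zero mode measures charge. Let $\cA$ be the charge zero subalgebra of $\cC=\cF^{\fsl_n[t]}$. Then $\cK=\cF^{\fgl_n[t]}$ is the commutant of $J$ in $\cA$. Let $\cV\subseteq\cA$ be generated by the $X^{ab}$. We have $J_{(1)}X^{ab}=-n\delta_{ab}$, and the currents killed by $J_{(1)}$ generate $\cV'=\tilde V^n(\fsl_{r|m})$.

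Let $\cD$ and $\cD'$ be the spans of the $D_{a_1,\dots,a_n}$ and of the $D'_{a_1,\dots,a_n}$. The maps
$$\mu_k:\cD\otimes\cD'\to\cA[n+k],\qquad D\otimes D'\mapsto D_{(-k-1)}D',$$
commute with the zero modes of the $X^{ab}$.

\begin{lemma}\label{lem:gl}
\begin{enumerate}
\item $\cA$ is strongly generated by the $X^{ab}$ and the images of the $\mu_k$ with $k\geq1$. In particular, $\cA$ and $\cV$ agree in weights at most $n$.
\item The commutant of $J$ in $\cV$ is $\cV'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote symbols by lower case letters. By Theorem \ref{thm:arc} (1), the charge zero part of $P^{\fg[t]}$ is generated by the derivatives of the $x^{ab}$ and the products $\partial^kd\cdot\partial^ld'$. By the Leibniz rule, the products with $l=0$ suffice as differential generators. Each $dd'$ is a polynomial in the $x^{ab}$, since the product of two determinants is the determinant of the pairings. Lemma \ref{lem:lift} gives (1).

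For (2), put $\eta=-\frac1nX^{11}$, so that $[J_{(k)},\eta_{(-l)}]=k\delta_{kl}$. By the Poincar\'e--Birkhoff--Witt theorem, $\cV$ is spanned by the vectors $\eta_{(-l_1)}\cdots\eta_{(-l_p)}v$ with $l_i\geq1$ and $v\in\cV'$. The operator $\sum_{k\geq1}\frac1k\eta_{(-k)}J_{(k)}$ multiplies such a vector by $p$, and it kills the commutant.
\end{proof}

If $r=0$ and $m<n$, then $\cD=0$, so $\cK=\cV'$.

\subsection{The case $r\geq1$}
Put $a=m+1$, $D=D_{a,\dots,a}$ and $D'=D'_{a,\dots,a}$. The boson--fermion correspondence identifies the $n$ pairs $\phi^{ia},\bar\phi^{ia}$ with generators of the lattice algebra of $\mathbb Z^n$. It takes $D$ and $D'$ to multiples of $e^{\alpha}$ and $e^{-\alpha}$, where $\alpha=(1,\dots,1)$ corresponds to the current $X^{aa}$. All products of $e^\alpha$ with $e^{-\alpha}$ lie in the Heisenberg algebra generated by $\alpha$. Hence $\mu_k(D\otimes D')\in\cV$.

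The zero modes of the $X^{ba}$ with $b\neq a$ kill $D'$, and they generate $\cD$ from $D$ by changing indices $a$ into $b$. So the $\fgl_{r|m}$-module $\mu_k^{-1}(\cV)$ contains $\cD\otimes D'$. Since $D'$ generates $\cD'$, this module is all of $\cD\otimes\cD'$. By Lemma \ref{lem:gl}, $\cA=\cV$ and $\cK=\cV'$.

\medskip

For the rest of this section, $r=0$. Then $J$ generates a nondegenerate Heisenberg algebra $\cH$, and $\cA=\cH\otimes\cK$. Thus $Q(\cK)[1]=\fsl_m$, and
$$Q(\cK)[\Delta]=Q(\cA)[\Delta]\qquad(\Delta\geq2).$$
Strong generators of $\cA$ in these weights give strong generators of $\cK$ by projection along $\bigoplus_{\Delta>0}\cH[\Delta]\otimes\cK$. It remains to find $Q(\cA)[n+k]$ for $k\geq1$, which is spanned by the image of $\mu_k$.

\subsection{The case $m>n$}
For $0\leq j\leq\frac m2$, let $E_j$ be the irreducible $\fsl_m$-module of highest weight $(1^j,0^{m-2j},(-1)^j)$. The Casimir operator $\Omega$ of the trace form acts on $E_j$ by $2j(m+1-j)$, which is strictly increasing in $j$. We have
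\begin{equation}\label{eq:wedge}
\Lambda^p\C^m\otimes(\Lambda^p\C^m)^*=\bigoplus_{j=0}^{\min(p,m-p)}E_j,
\end{equation}
and $\cD\otimes\cD'$ is the case $p=n$.

For $m\neq n$, the conformal vector of $\cS(nm)$ is the sum of the Sugawara vectors of $\fsl_n$, $\fsl_m$ and $\cH$ \cite{GOW}. On $\cK$, the weight operator is therefore
$$\frac1{2(m-n)}\Big(\Omega+2\sum_{l\geq1}\sum_YY_{(-l)}Y_{(l)}\Big),$$
where $Y$ runs over an orthonormal basis of $\fsl_m$. In weights at least two, the double sum takes values in $C_1(\cK)$. So $\Omega$ acts on $Q(\cK)[n+k]$ by $2(m-n)(n+k)$. If $E_j$ occurs in this space, then $j\leq j_0=\min(n,m-n)$, and
$$(m-n)(n+k)=j(m+1-j)\leq j_0(m+1-j_0)=(m-n)n+j_0.$$
Since $k\geq1$ and $j_0\leq m-n$, this forces $k=1$ and $j=j_0=m-n$, and hence $m\leq2n$. For $m\geq2n+1$ we conclude that $\cK=\cV'$, which completes the proof of (i).

For $n<m\leq2n$, we conclude that the currents and $\mu_1(E)$ strongly generate $\cA$, where $E=E_{m-n}\subseteq\cD\otimes\cD'$. By \eqref{eq:wedge}, $\dim E=\binom mn^2-\binom m{n+1}^2$. As $E$ is irreducible, (ii) will follow once we show that $\mu_1(E)\not\subseteq C_1(\cA)$.

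Suppose otherwise. Then $\mu_1(E)\subseteq\cV[n+1]$ by Lemma \ref{lem:gl} (1). Let $B\subseteq\cV[n+1]$ be spanned by the monomials of length at most $n$ in the currents and their derivatives. Then $\cV[n+1]/B$ is a quotient of $\Sym^{n+1}(\fgl_m)$. Elements of $\mu_1(E)$ have degree at most $2n$, so their classes come from relations of degree $n+1$ among the $x^{ab}$. By Weyl's second fundamental theorem \cite{W}, these relations are spanned by the minors of size $n+1$. They form the module \eqref{eq:wedge} with $p=n+1$, which does not contain $E$. Hence $\mu_1(E)\subseteq B$.

Take $0\neq\sum_lD_l\otimes D'_l\in E$. We have shown that $\sum_l\partial d_l\cdot d'_l$ is a differential polynomial in the $x^{ab}$. It is therefore killed by the derivation $\mathrm{Id}\,t\in\fgl_n[t]$, which gives $\sum_ld_ld'_l=0$. This is impossible, because the $d_l$ and the $d'_l$ involve disjoint sets of variables. This proves (ii).

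\subsection{The case $m=n$}
Now $\cD$ and $\cD'$ are spanned by the two determinants $D$ and $D'$. These commute with $\cV'$, by the symmetry between rows and columns, and $D_{(n-1)}D'=n!$. Adjoin one more pair $b,c$, and define the following elements of $\cC\otimes\cE(1)$:
$$\psi^+=\tfrac1{n!}D\otimes b,\qquad\psi^-=D'\otimes c,\qquad H=\tfrac1nJ+\no{bc},\qquad\omega_k=\psi^+_{(-k-1)}\psi^-\quad(k\geq0).$$
Put $N=n+1$. The fields $\psi^\pm$ are odd of weight $\frac N2$, and each has regular OPE with itself. The current $H$ commutes with itself and with $\psi^\pm$. Let $\cZ$ be generated by $H$, and let $\cW$ be generated by $\cV'\otimes\cZ$ and $\psi^\pm$. A superscript $0$ will denote the part of charge zero.

We first show that $\cW^0=\cK\otimes\cZ$. The algebra $\cH'=\cE(1)^0$ is the Heisenberg algebra generated by $\no{bc}$. Since $H$ is isotropic, its commutant in $\cA\otimes\cH'=\cK\otimes\cH\otimes\cH'$ is $\cK\otimes\cZ$, and this contains $\cW^0$. In weights at least two, the inclusions of $\cA$ and of $\cK\otimes\cZ$ in $\cA\otimes\cH'$ induce isomorphisms on $Q$. Moreover,
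$$n!\,\omega_k=\sum_{p+q=-k-2}D_{(p)}D'\otimes b_{(q)}c\equiv\mu_{k+1}(D\otimes D')\pmod{C_1(\cA\otimes\cH')}.$$
By Lemma \ref{lem:gl}, the $\omega_k$ and the currents of $\cV'\otimes\cZ$ thus strongly generate $\cK\otimes\cZ$, which proves the claim.

Next, $\psi^+_{(n)}\psi^-=1$. The other singular terms $\zeta_j=\psi^+_{(j)}\psi^-$, for $0\leq j<n$, have weights between $1$ and $n$, so they lie in $\cV'\otimes\cZ$. This algebra commutes with $\psi^\pm$, and hence the $\zeta_j$ are central in $\cW$. The ideal $\cI$ they generate is spanned by the products $\no{(\partial^l\zeta_j)a}$, so $\cI^0\subseteq C_1(\cW^0)$ in weights at least $N$. In $\cW/\cI$ we have
$$\psi^+(z)\psi^-(w)\sim(z-w)^{-N}.$$
Let $\cG$ be the free field algebra on two odd generators with this OPE, and let $\bar\cV$ be the image of $\cV'\otimes\cZ$ in $\cW/\cI$. The map $\bar\cV\otimes\cG\to\cW/\cI$ is onto. It is also injective, since the annihilation operators of $\cG$ would carry a nonzero element of its kernel to a nonzero element of $\bar\cV\otimes1$. As $\bar\cV$ is strongly generated in weight one, we obtain
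\begin{equation}\label{eq:reduction}
Q(\cK)[\Delta]\cong Q(\cG^0)[\Delta]\qquad(\Delta\geq N),
\end{equation}
and the right side is spanned by $\omega_{\Delta-N}$.

For $N\leq\Delta<2N$, the space $\cG^0[\Delta]$ has a basis of $\Delta-N+1$ bilinear monomials. In this weight $C_1(\cG^0)$ consists only of derivatives, and has dimension $\Delta-N$. So \eqref{eq:reduction} is one-dimensional.

Finally, let $\Delta=2N+k$ with $k\geq0$. Let $\ell$ be a linear form on $\cG^0$ which is supported in weight $\Delta$ and kills $C_1(\cG^0)$. Put
$$\Psi(x,y)=\sum_{p,q\geq0}x^py^q\,\psi^+_{(-p-1)}\psi^-_{(-q-1)}1.$$
Since $\ell$ kills $\partial\Psi=(\partial_x+\partial_y)\Psi$, we have $\ell(\Psi(x,y))=\kappa(x-y)^{N+k}$, where $\kappa=\ell(\omega_{N+k})$. By Wick's theorem, expanding in nonnegative powers of $y$,
$$\omega_0(z)\Psi(0,y)=-(-z)^{-N}\Psi(z,y)-(z-y)^{-N}\Psi(0,z)+\text{scalar}+\text{quartic}.$$
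The quartic term is a power series in $z$, and it vanishes at $z=0$ because $\psi^+$ is odd. The coefficient of $z^0y^k$ on the left lies in $C_1(\cG^0)$. Applying $\ell$ to it gives
$$\kappa\left[\binom{N+k}{k}+\binom{N+k-1}{k}\right]=0.$$
Thus $\kappa=0$, and \eqref{eq:reduction} vanishes for $\Delta\geq2N$. This proves (iii); the extra generators are the projections of $D_{(-k-1)}D'$ for $1\leq k\leq n+1$. The proof of Theorem \ref{thm:main} (2) is complete.

\section{The case $\fsp_{2n}$}

\subsection{The structure of the coset}
In type $C$ all the generators in Proposition \ref{prop:coset} are quadratic, and they are the currents of $\tilde V^n(\fosp_{m|2r})$. This proves Theorem \ref{thm:main} (3). A basis of these currents is a minimal strong generating set, since they all have weight one.

\subsection{The second fundamental theorem}
We compare $\fg=\fsp_{2n}$ with $\tilde\fg=\fsp_{2N}$ for $N\geq n$, and mark the objects attached to $\tilde\fg$ with a tilde. Regard $W$ as the span of the vectors of weights $\pm\epsilon_1,\dots,\pm\epsilon_n$ in $\tilde W$, so that $M=W[t]^{\otimes d}\subseteq\tilde M=\tilde W[t]^{\otimes d}$. Call a word \emph{small} if all its letters are weights of $W$. For small words, both the order and admissibility are the same for $\fg$ and for $\tilde\fg$.

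A $\tilde\fg$-invariant form on a tensor power of $\tilde W$ is \emph{null} if it vanishes on the same tensor power of $W$. A contraction of $\tilde M$ is \emph{null} if one of its forms $\theta_B$ is null.

\begin{lemma}\label{lem:null}
The common kernel of the null contractions is $M+\tilde\fg[t]\tilde M$.
\end{lemma}

\begin{proof}
We first show that an admissible word $w$ which is not small is the leading word of a null form. Take any invariant form $\theta$ with leading word $w$. If $\theta$ is not null, let $x$ be the leading word of its restriction to the tensor power of $W$. Then $x<w$, and $x$ is admissible by Lemma \ref{lem:pieri} for $\fg$. By Lemma \ref{lem:pieri} for $\tilde\fg$, there is a $\tilde\fg$-invariant form with leading word $x$. Subtracting a suitable multiple of it keeps the leading word $w$, and either lowers $x$ or makes $\theta$ null. This process terminates.

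Null contractions kill $M+\tilde\fg[t]\tilde M$. For the converse, repeat the proof of Proposition \ref{prop:main} with $\Phi\in gv_w+\tilde M_{>w}$ in their common kernel. If $w$ is small, subtract $gv_w\in M$. If not, each partition $\pi(a)$ has a block $B$ for which $w|_B$ is not small, and we choose $\theta_B$ to be null. That proof then uses only null contractions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc} (2)]
Write $U=W^*\otimes Y$ and $\tilde U=\tilde W^*\otimes Y$ for a superspace $Y$, and let $\rho:\tilde P\to P$ be restriction. For either Lie algebra, the space of quadratic invariants without derivatives is the super exterior square $\Lambda^2Y$. Put $S=\Sym((\Lambda^2Y)_\infty)$ and $S_0=\Sym(\Lambda^2Y)$. We have homomorphisms of differential algebras $\tilde q:S\to\tilde P$ and $q=\rho\tilde q:S\to P$. By Weyl's theorem, they map $S_0$ onto $\tilde P_0^{\tilde\fg}$ and $P_0^\fg$. We must show that $\ker q$ is the differential ideal generated by $S_0\cap\ker q$.

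First, $\tilde q$ is injective in each degree $k\leq N$. To see this, split $\tilde W$ into hyperbolic planes, so that $\tilde P=(P')^{\otimes N}$ where $P'$ is the algebra attached to $\fsp_2$. For $y\in(\Lambda^2Y)_\infty$, the element $\tilde q(y)$ is the sum of the $N$ copies of its image $\iota(y)\in P'$, and $\iota$ is injective. The part of $\tilde q(y_1\cdots y_k)$ which is quadratic in each of the first $k$ factors is $\iota^{\otimes k}$ applied to the symmetrization of $y_1\otimes\dots\otimes y_k$. This proves injectivity.

Now let $G\in\ker q$ be homogeneous of degree $k$, and take $N\geq\max(n,k)$. The symmetric tensor in $\tilde U_\infty^{\otimes2k}$ lifting $\tilde q(G)$ is invariant, and it restricts to zero in $U_\infty^{\otimes 2k}$. Its components therefore annihilate $M+\tilde\fg[t]\tilde M$. By Lemma \ref{lem:null}, they are combinations of tensors \eqref{eq:coeff} in which some $\theta_B$ is null. Hence
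$$\tilde q(G)=\sum\prod_B\partial^{k_B}\tilde q(G_B),$$
where the $G_B\in S_0$ are homogeneous, each product $\prod_BG_B$ has degree $k$, and each product has a factor with $q(G_B)=0$. By injectivity, $G=\sum\prod_B\partial^{k_B}G_B$, as required.
\end{proof}

\subsection{Classical freeness}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The first assertion is part of Proposition \ref{prop:coset}. It identifies the map $(R_\cC)_\infty\to\gr^F\cC$ with the map of Theorem \ref{thm:arc}, so $\cC$ is classically free in type $C$.

Take $m=0$, so that $\cC=\tilde V^n(\fsp_{2r})$. The highest root current has the form $\sum_{i=1}^n\no{b^ib^{n+i}}$ for $2n$ mutually anticommuting free fermions. Its $(n+1)$st normally ordered power therefore vanishes. In $V^n(\fsp_{2r})$, this power generates the maximal ideal \cite{FZ}. Hence $\cC=L_n(\fsp_{2r})$.
\end{proof}

\end{document}
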